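# Truncated arcs in positive characteristic – the failure of Denef–Loeser rationality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denef and Loeser proved that, in characteristic zero, the truncations of the arcs on a variety have a rational generating series in the localized Grothendieck ring. We show that this theorem and resolution of singularities cannot both extend to any positive characteristic. Granting weak resolution, there is a rational affine variety over $\mathbb F_p$ whose series is irrational. Its Hodge realization is not even D-finite.

Two unconditional results lie behind this. A factorization theorem exhibits, among the truncated solutions of one fixed polynomial system, Frobenius twists of any prescribed affine variety, of order logarithmic in the truncation level. An invariance theorem deduces that rationality would force universally homeomorphic varieties to have the same class once $\mathbb L$ and $\mathbb L-1$ are inverted.

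## 1. Concepts and results

Let $k$ be a perfect field and $K$ an algebraically closed extension of infinite transcendence degree. A *variety* is a reduced separated $k$-scheme of finite type. It is *rational* if it is integral and birational over $k$ to an affine space. An *arc* on a closed subvariety $X\subset\mathbb A^m$ is a vector in $K[[t]]^m$ solving the equations of $X$. For $n\ge1$ set
$$\mathcal T_n(X)=\{x \bmod t^n,\ x \text{ an arc on } X\}\subset \mathbb A^{mn}.$$
These *truncation spaces* go back to Nash [Na].

By Greenberg's theorem [Gr], there is an integer $\gamma\ge1$ such that, for all $n\geq 1$, each solution modulo $t^{\gamma n}$ of the equations of $X$ agrees modulo $t^n$ with an arc on $X$. So $\mathcal T_n(X)$ is the image of a jet scheme, and hence a constructible set defined over $k$.

The Grothendieck ring $K_0(\mathrm{Var}_k)$ is generated by the isomorphism classes $[X]$ of varieties, with $[X]=[X']+[X\setminus X']$ for $X'$ closed in $X$. Constructible sets have classes in it. Put $\mathbb L=[\mathbb A^1]$ and $\mathcal M_k=K_0(\mathrm{Var}_k)[\mathbb L^{-1}]$. The *geometric Poincaré series* of $X$ is
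$$P_X(T)=\sum_{n\ge1}[\mathcal T_n(X)]\,T^n\in\mathcal M_k[[T]].$$
A series is *rational* if it becomes a polynomial after multiplication by a polynomial with constant term $1$. Over a field of characteristic zero, it is *D-finite* if it satisfies a non-trivial linear differential equation with polynomial coefficients. Rational and algebraic series are D-finite.

Over any perfect field, spaces of power series solutions split into countably many strata, each the product of a finite dimensional variety and an affine space. Hauser and Woblistin [HW] prove this in great generality. Such a decomposition does not say how the finite dimensional data vary as the order grows.

In characteristic zero, Denef and Loeser [DL, Thm. 1.1] gave an answer: $P_X$ is rational. This is the geometric counterpart of Denef's theorem on $p$-adic points [De]. Its proof uses resolution of singularities and the quantifier elimination of Pas [Pa]. To our knowledge, the case of positive characteristic has remained open.

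From now on, $k$ has characteristic $p>0$.

**Example 1.** For $\phi,\lambda\in K$, the equation
$$y^p-y=\phi\,t^{-p^j}-\lambda\,t^{-1}$$
has a solution in $K((t))$ exactly when $\phi=\lambda^{p^j}$. An equation of fixed degree can thus encode an arbitrarily high power of Frobenius.

Two notions are needed to exploit this. For a closed subvariety $Z\subset\mathbb A^a\times\mathbb A^b$, the *partial Frobenius twist* $Z^{[j,j']}$ is the reduced image of $Z$ under the $k$-morphism raising the first $a$ coordinates to the power $p^j$ and the last $b$ to the power $p^{j'}$. It is a closed subvariety, in general not isomorphic to $Z$.

For a closed subvariety $Y\subset\mathbb A^r\times\mathbb A^s$ with coordinates $(x,v)$, we call the variables $v$ *hidden* and put
$$\mathcal H_n(Y)=\{x\bmod t^n,\ (x,v)\text{ an arc on }Y,\ v\equiv0\bmod t^n\}.$$
This is the slice $v=0$ of $\mathcal T_n(Y)$. Finally, set
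$$c=p^2+p+1,\qquad j(N)=\lfloor\log_p (p^2N)\rfloor,\qquad j'(N)=\lfloor\log_p ((p^2+p)N)\rfloor .$$

**Theorem 1.1** (Factorization of truncations). *For each closed subvariety $Z\subset\mathbb A^a\times\mathbb A^b$ there exist affine varieties $Y'\subset Y$ with hidden variables and an integer $\kappa$ such that, for all $N\ge1$, the set*
$$\mathcal S_N=\mathcal H_{cN}(Y)\setminus\mathcal H_{cN}(Y')$$
*is locally closed and admits an isomorphism of varieties*
$$\mathcal S_N\cong Z^{[j(N),\,j'(N)]}\times\mathbb G_m^2\times\mathbb A^{\kappa N-3}.$$

**Theorem 1.2** (Invariance). *Let $A\to B$ be a universal homeomorphism of varieties over $k$.*

(a) *If $P_X$ is rational for all rational affine varieties $X$ over $k$, then*
$$(\mathbb L-1)^2\,([A]-[B])=0\quad\text{in }\mathcal M_k.$$

(b) *Let $k$ be algebraic over $\mathbb F_p$, and let $\mu:\mathcal M_k\to R$ be a homomorphism of commutative rings. Assume that $\mu(P_X)$ is rational for all such $X$, or that $R$ is a field of characteristic zero and $\mu(P_X)$ is D-finite for all such $X$. Then $\mu$ annihilates $(\mathbb L-1)^2([A]-[B])$.*

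To conclude, one has to tell such classes apart. Say that *weak resolution* holds over $k$ if every variety is the target of a projective birational morphism from a smooth variety. Under this hypothesis, Annala, Satriano and Sundbo [ASS, Thm. A and §3] construct a ring homomorphism
$$\mathrm{Hod}:K_0(\mathrm{Var}_k)\to\mathbb Z[\xi^{\pm1},\eta^{\pm1}]$$
sending smooth projective varieties to their Hodge polynomials. As $\mathrm{Hod}(\mathbb L)=\xi\eta$, it extends to $\mathcal M_k$.

**Theorem 1.3** (Irrationality). *Assume that weak resolution holds over $k$. There is a rational affine variety $X$, defined over $\mathbb F_p$, such that $\mathrm{Hod}(P_X)$ is not D-finite over $\mathbb Q(\xi,\eta)$. In particular, $P_X\in\mathcal M_k[[T]]$ is not rational.*

**Remarks 1.4.** (a) We have not been able to remove the hypothesis from Theorem 1.3. It is used only for the existence of $\mathrm{Hod}$. Perry and Schreieder [PS, Rem. 2] report that an anonymous Lean project containing a proof of resolution in all positive characteristics has been released. We have not checked it and do not use it.

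(b) Nicaise and Sebag [NS] introduced the quotient of $K_0(\mathrm{Var}_k)$ which identifies universally homeomorphic varieties. It is a proper quotient if weak resolution holds [ASS, Thm. C]. Theorem 1.2 shows that, after inverting $\mathbb L-1$, rationality of the geometric Poincaré series would force all of these identifications.

(c) We do not decide whether $P_X$ becomes rational in this quotient, or after counting points.

(d) Example 1 is classical Artin–Schreier theory. Pheidas [Ph] used such equations to define powers of Frobenius existentially. The same inseparability occurs in the moduli of Artin–Schreier covers of Harbater [Ha] and in their motivic use by Yasuda [Ya].

*Outline of the proofs.* A point of $Z$ is stored in the hidden variables. Artin–Schreier equations tie its coordinates to Laurent series with poles of order at most $p^2N$, respectively $(p^2+p)N$. As in Example 1, the truncations then record only Frobenius powers of these coordinates. The equations may not involve $t$, so the required orders are singled out by the gap $1$ of the semigroup generated by $2$ and $3$.

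The difference $j'(N)-j(N)$ alternates between $0$ and $1$ on longer and longer intervals. A linear recurrence is compatible with this only if the two twists contribute the same class.

*Organization of paper.* Sections 2 to 4 provide the tools: recurrences, hidden variables and Artin–Schreier reduction. The three theorems are proven in sections 5, 6 and 7. Section 8 contains two examples.

## 2. Recurrent sequences

Let $R$ be a commutative ring. We fix one of two meanings for the word *recurrent*, applied to sequences $(a_n)_{n\ge1}$ in $R$:

- the series $\sum a_nT^n$ is rational;
- $R$ is a field of characteristic zero and this series is D-finite.

**Lemma 2.1.** (a) *Recurrent sequences form an $R$-module. If $(a_n)$ is recurrent, so are $(a_{n+1})$, $(\lambda^na_n)$ for $\lambda\in R$, and $(a_{dn})$ for $d\geq1$.*

(b) *A recurrent sequence which is constant on arbitrarily long intervals is eventually constant.*

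*Proof.* (a) In the first meaning, a sequence is recurrent if and only if a monic polynomial in the shift operator annihilates it. Only the claim on $(a_{dn})$ needs an argument. The shifts of $(a_n)$ generate a finite $R$-module, and we apply the Cayley–Hamilton theorem to the $d$-th power of the shift on it.

In the second meaning, a sequence is recurrent if and only if it satisfies a non-trivial linear recurrence with polynomial coefficients [St]. Equivalently, the germs at infinity of its shifts span a finite dimensional space over the field $R(n)$ of rational functions. All claims follow from this. For the last one, take a linear relation among the shifts by multiples of $d$ and replace $n$ by $dn$.

(b) The sequence $b_n=a_{n+1}-a_n$ is recurrent. So there are $r$ and $n_0$ such that, for $n\ge n_0$, the term $b_{n+r}$ is a linear combination of $b_n,\dots,b_{n+r-1}$. By assumption, $r$ consecutive terms beyond $n_0$ vanish. Then all later terms vanish. ∎

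## 3. Hidden variables

We express the classes of the slices $\mathcal H_n(Y)$ through full truncation spaces. The tool is the map
$$\pi:\mathbb G_m\to\mathbb A^1,\qquad e\mapsto u=e^p+e^{-1}.$$
It is finite, because $e^{p+1}-ue+1=0$ and $e^{-1}=u-e^p$. It is étale, because $du=-e^{-2}de$.

For $Y\subset\mathbb A^r\times\mathbb A^s$, let $Y^\sharp$ be the reduced image of the finite morphism
$$\nu:Y\times\mathbb G_m\to\mathbb A^r\times\mathbb A^s\times\mathbb A^1\times\mathbb A^s,\qquad (x,v,e)\mapsto(x,\,v,\,\pi(e),\,e\cdot v).$$

**Proposition 3.1.** *For all $n\ge1$,*
$$[\mathcal H_n(Y)]=\mathbb L^{1-n}\,[\mathcal T_n(Y^\sharp)]-(\mathbb L-1)\,[\mathcal T_n(Y)].$$

*Proof.* Let $(x,v,u,v')$ be an arc on $Y^\sharp$. There is an element $e$ in an algebraic closure of $K((t))$ with $\pi(e)=u$ and $v'=ev$. Since $\pi$ is finite étale and $K[[t]]$ is strictly Henselian, all solutions of $\pi(e)=u$ are units of $K[[t]]$. Thus every arc on $Y^\sharp$ lifts along $\nu$. It follows that $\mathcal T_n(Y^\sharp)$ is the image of $\mathcal T_n(Y)\times\mathcal T_n(\mathbb G_m)$ under the map $\nu_n$ induced by $\nu$.

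Over $\mathcal H_n(Y)$, the truncation of $v'$ vanishes and that of $u$ is arbitrary. This part of the image is $\mathcal H_n(Y)\times\mathbb A^n$.

Partition $\mathcal T_n(Y)\setminus\mathcal H_n(Y)$ into locally closed subvarieties $W$ on each of which some component $v_i$ has a fixed order $\ell<n$. Over $W$, the constant term $e_0$ of $e$ is the quotient of the coefficients of $t^\ell$ in $v_i'$ and in $v_i$. For $m\ge1$, the coefficients of $u$ satisfy
$$u_m=-e_0^{-2}e_m+(\text{a polynomial in }e_0^{\pm1},e_1,\dots,e_{m-1}).$$
So $e_1,\dots,e_{n-1}$ are regular functions of $e_0^{\pm1},u_1,\dots,u_{n-1}$.

The restriction of $\nu_n$ to $W\times\mathcal T_n(\mathbb G_m)$ therefore has a left inverse, defined over $W$ where the coefficient of $t^\ell$ in $v_i'$ is non-zero. Hence it is an immersion. Adding up, we get
$$[\mathcal T_n(Y^\sharp)]=\mathbb L^n[\mathcal H_n(Y)]+(\mathbb L-1)\,\mathbb L^{n-1}\big([\mathcal T_n(Y)]-[\mathcal H_n(Y)]\big),$$
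which is the assertion. ∎

**Proposition 3.2.** *For each closed subvariety $X\subset\mathbb A^r$ there is a variety $Y$ with hidden variables such that $Y$ and $Y^\sharp$ are rational and $\mathcal H_n(Y)=\mathcal T_n(X)$ for all $n$.*

*Proof.* Let $f_1,\dots,f_s$ define $X$, and take $\gamma$ as in Greenberg's theorem. Let $Y\subset\mathbb A^r\times\mathbb A^{s+1}$ be the closure of the graph
$$v_0\ne0,\qquad v_i=f_i(x)/v_0^\gamma\quad(1\le i\le s).$$
Then $Y$ is rational. So is $Y^\sharp$, since the formula $e=v_0'/v_0$ shows that $\nu$ is birational onto its image.

If $x$ is an arc on $X$, then $(x,t^n,0,\dots,0)$ is an arc on $Y$. Conversely, an arc $(x,v)$ on $Y$ with $v\equiv0\bmod t^n$ satisfies $f_i(x)=v_0^\gamma v_i\equiv0\bmod t^{\gamma n}$. So $x\bmod t^n$ lies in $\mathcal T_n(X)$. ∎

**Corollary 3.3.** *Let $\mu:\mathcal M_k\to R$ be a ring homomorphism. If $(\mu[\mathcal T_n(X)])_n$ is recurrent for all rational affine $X$, then $(\mu[\mathcal H_n(Y)])_n$ is recurrent for all affine $Y$ with hidden variables.*

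*Proof.* By the two propositions and Lemma 2.1 (a), the hypothesis extends to all affine $X$. Now apply Proposition 3.1 once more. ∎

## 4. Artin–Schreier reduction

Write $\wp(y)=y^p-y$. Fix $M\ge1$ and view the polar parts $\phi=\sum_{i=1}^M\phi_it^{-i}$ as the points of $\mathbb A^M$. For $1\le m\le M$ prime to $p$, put $\ell_m=\lfloor\log_p(M/m)\rfloor$ and define the additive polynomial
$$R_m(\phi)=\sum_{\ell=0}^{\ell_m}(\phi_{mp^\ell})^{p^{\ell_m-\ell}}.$$

**Lemma 4.1.** (a) *The polynomials $R_m$ together with the $\phi_i$ for $i\le M/p$ form a coordinate system on $\mathbb A^M$.*

(b) *Let $g\in t^{-M}K[[t]]$ have polar part $\phi$. The equation $\wp(y)=g$ is solvable in $K((t))$ if and only if $R_m(\phi)=0$ for all $m$. Each solution has pole order at most $M/p$.*

*Proof.* (a) The indices $i$ with $M/p<i\le M$ are exactly the numbers $mp^{\ell_m}$. The difference $R_m-\phi_{mp^{\ell_m}}$ involves only coefficients $\phi_i$ with $i\le M/p$.

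(b) By Hensel's lemma, $K[[t]]$ lies in the image of $\wp$. So does $\lambda^pt^{-pi}-\lambda t^{-i}$ for each $\lambda\in K$. Modulo this image we thus have
$$g\equiv\sum_m R_m(\phi)^{1/p^{\ell_m}}\,t^{-m}.$$
If the right hand side is non-zero, its pole order is prime to $p$. On the other hand, the pole order of $\wp(y)$ is $p$ times that of $y$. Both claims follow. ∎

## 5. Factorization theorem

This section contains the main construction.

*Proof of Theorem 1.1.* Let $Z$ be defined by polynomials $F_\lambda$ of degree at most $d$. Put $\alpha_i=p^2$ for $1\le i\le a$, and $\alpha_i=p^2+p$ for $a<i\le a+b$. We use the visible variables $\tau,w,x_i$ and the hidden variables $h,u_1,u_2,y_i,z_i$, where $1\le i\le a+b$.

Define $Y$ by the polynomial equations
$$h=w^c,\tag{1}$$
$$h^dF_\lambda(z/h)=0\quad\text{for all }\lambda,\tag{2}$$
$$\tau\,(y_i^p-h^{2p-2}y_i)=h^{2p-1}\,(\tau\,w^{c-\alpha_i}x_i-z_i)\quad\text{for all } i.\tag{3}$$
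Define $Y'\subset Y$ by the additional equation
$$\tau h^5=u_1^2u_2^3.\tag{4}$$
Fix $N\ge1$ and set $n=cN$.

*Step 1: The orders of $\tau$ and $w$.* Take an arc on $Y$ whose hidden components vanish modulo $t^n$. By (1), $\operatorname{ord}w\ge N$. The order of $\tau h^5$ is $5n+\delta$, where
$$\delta=\operatorname{ord}\tau+5c\,(\operatorname{ord}w-N)\in\mathbb N\cup\{\infty\}.$$

We claim that (4) has a solution $u_1,u_2\in t^nK[[t]]$ if and only if $\delta\ne1$. The condition is necessary by comparison of orders. If $\delta=\infty$, take $u_1=u_2=0$. If $\delta\neq1$ is finite, write $\delta=2\delta_1+3\delta_2$ with integers $\delta_1,\delta_2\ge0$, and $\tau h^5=t^{5n+\delta}\epsilon$ with a unit $\epsilon$. Then $u_1=t^{n+\delta_1}\epsilon^{-1}$ and $u_2=t^{n+\delta_2}\epsilon$ solve (4).

Now $\delta=1$ means that
$$\operatorname{ord}\tau=1\quad\text{and}\quad\operatorname{ord}w=N.$$
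These two conditions depend only on the truncations modulo $t^n$. They define a locally closed subset $\mathcal U$ in the space of truncations of $(\tau,w,x)$. As $u_1$ and $u_2$ do not occur in (1)–(3), we obtain
$$\mathcal S_N=\mathcal H_n(Y)\cap\mathcal U.$$

*Step 2: Elimination of the hidden variables.* Let $\tau,w,x$ be power series with truncation in $\mathcal U$, and write $\tau=\tau_1t+\cdots$. The series $h=w^c$ has order exactly $n$.

As the hidden variables range over $t^nK[[t]]$, the vector $\zeta=z/h$ ranges over $K[[t]]^{a+b}$, and $\theta_i=y_i/h^2$ ranges over $t^{-n}K[[t]]$. Equation (2) says that $\zeta$ is an arc on $Z$. After division by $\tau h^{2p}$, equation (3) reads
$$\wp(\theta_i)=\frac{x_i}{w^{\alpha_i}}-\frac{\zeta_i}{\tau}.$$

The right hand side has pole order at most $\alpha_iN\le n$. By Lemma 4.1 (b), the bound on the pole order of $\theta_i$ is therefore automatic. Let $\phi^{(i)}$ be the polar part of $x_i/w^{\alpha_i}$. The polar part of $\zeta_i/\tau$ is $\zeta_i(0)\tau_1^{-1}t^{-1}$.

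Apply the lemma with $M=\alpha_iN$, and put $q_i=p^{\lfloor\log_p(\alpha_iN)\rfloor}$. Then $\theta_i$ exists if and only if
$$R_m(\phi^{(i)})=0\ \text{ for } m>1,\qquad \rho_i:=\tau_1^{q_i}R_1(\phi^{(i)})=\zeta_i(0)^{q_i}.$$

The point $\zeta(0)$ lies on $Z$, and constant arcs realize every point of $Z$. Moreover, $q_i=p^{j(N)}$ for $i\le a$ and $q_i=p^{j'(N)}$ for $i>a$. So the hidden variables can be found if and only if
$$R_m(\phi^{(i)})=0\ \text{ for all } i \text{ and all } m>1,\qquad(\rho_1,\dots,\rho_{a+b})\in Z^{[j(N),\,j'(N)]}.\tag{5}$$

*Step 3: Coordinates on $\mathcal U$.* Write $w=t^N\omega$. The truncation of $w$ determines the unit $\omega$ modulo $t^{(c-1)N}$, and $c-1\ge\alpha_i$. Hence $\phi^{(i)}$ depends only on the point of $\mathcal U$, and (5) defines $\mathcal S_N$ in $\mathcal U$.

The vector $\phi^{(i)}$ arises from the first $\alpha_iN$ coefficients of $x_i$ by an invertible triangular matrix. Its entries are polynomials in the coefficients of $\omega$ and in $\omega(0)^{-1}$. By Lemma 4.1 (a), the following functions thus identify $\mathcal U$ with the product of $\mathbb G_m^2$ and an affine space:

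- the two invertible functions $\tau_1$ and $\omega(0)$;
- the remaining $n-2$ coefficients of $\tau$ and $n-N-1$ coefficients of $w$;
- for each $i$, the last $n-\alpha_iN$ coefficients of $x_i$, and the coefficients of $t^{-1},\dots,t^{-\alpha_iN/p}$ in $\phi^{(i)}$;
- for each $i$, the functions $\rho_i$ and $R_m(\phi^{(i)})$ with $m>1$.

The conditions (5) are closed and involve only the last group. The second and third groups consist of $\kappa N-3$ free coordinates, where
$$\kappa=2c-1+(2p+1)\,a+(p+2)\,b.$$
This gives the required isomorphism. ∎

## 6. Invariance theorem

*Proof of Theorem 1.2.* In case (a), let $\mu$ be the identity of $\mathcal M_k$. In both cases, write $\chi(W)=\mu((\mathbb L-1)^2[W])$ for a variety $W$. We have to show that $\chi(A)=\chi(B)$.

Let $Z\subset\mathbb A^a\times\mathbb A^b$ be any closed subvariety. Theorem 1.1 gives
$$\chi\big(Z^{[j(N),\,j'(N)]}\big)=\mu(\mathbb L)^{3-\kappa N}\big(\mu[\mathcal H_{cN}(Y)]-\mu[\mathcal H_{cN}(Y')]\big).$$
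By Corollary 3.3 and Lemma 2.1 (a), this sequence in $N$ is recurrent. For $i\ge0$ we have
$$(j(N),j'(N))=\begin{cases}(i+2,\ i+2)&\text{if }\ p^i\le N<p^{i+2}/(p+1),\\[2pt] (i+2,\ i+3)&\text{if }\ p^{i+2}/(p+1)\le N<p^{i+1}.\end{cases}\tag{6}$$
The two intervals have lengths $p^i(p^2-p-1)/(p+1)$ and $p^{i+1}/(p+1)$, both of which tend to infinity. By Lemma 2.1 (b) the sequence is eventually constant. Hence
$$\chi(Z^{[j,j]})=\chi(Z^{[j,j+1]})\quad\text{for all large } j.$$

Let $\sigma$ be the Frobenius automorphism of $k$, acting on varieties through the coefficients of their equations. Raising all coordinates to the $p$-th power maps an affine variety $W$ onto $W^\sigma$. Therefore
$$Z^{[j,j]}=Z^{\sigma^j},\qquad Z^{[j,j+1]}=(Z^{[0,1]})^{\sigma^j}.$$
In case (a), $\sigma$ induces a ring automorphism of $\mathcal M_k$ fixing $\mathbb L$. In case (b), both $Z$ and $Z^{[0,1]}$ are defined over a finite field, so that $\sigma^j$ fixes them for infinitely many $j$. In either case we get $\chi(Z)=\chi(Z^{[0,1]})$. Since $Z$ was arbitrary, iteration yields
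$$\chi(Z)=\chi(Z^{[0,r]})\quad\text{for all } r\ge0.\tag{7}$$

The universal homeomorphism $A\to B$ is finite, surjective and radicial. By additivity and Noetherian induction, it is enough to prove $\chi(A)=\chi(B)$ after replacing $B$ by some non-empty open subset and $A$ by its preimage. So we may assume that both are affine and integral. Then $\mathcal O(B)\subset\mathcal O(A)$, and the extension of function fields is purely inseparable.

Let $g_1,\dots,g_b$ generate $\mathcal O(A)$ over $\mathcal O(B)$. After shrinking $B$ further, there is an $r$ with $g_i^{p^r}\in\mathcal O(B)$ for all $i$. Let $f_1,\dots,f_a$ generate the $k$-algebra $\mathcal O(B)$.

The functions $(f,g)$ embed $A$ as a closed subvariety $Z\subset\mathbb A^a\times\mathbb A^b$. The coordinate ring of $Z^{[0,r]}$ is
$$k[f_1,\dots,f_a,g_1^{p^r},\dots,g_b^{p^r}]=\mathcal O(B).$$
Thus (7) gives $\chi(A)=\chi(B)$. ∎

## 7. Irrationality theorem

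We need one universal homeomorphism which changes the Hodge polynomial. The following example is essentially due to Shioda [Sh].

**Lemma 7.1.** *There is a smooth projective geometrically integral surface $S$ over $\mathbb F_p$ with geometric genus $p_g(S)>0$, and a universal homeomorphism from a dense open subset $A\subset\mathbb A^2$ onto a dense open subset $B\subset S$.*

*Proof.* Put $q=p^2$ and define $S\subset\mathbb P^3$ by
$$x_0^qx_1+x_0x_1^q+x_2^qx_3+x_2x_3^q=0.$$
The partial derivatives are the $q$-th powers of the coordinates, so $S$ is smooth. Its degree is $q+1$, whence $p_g(S)=\binom q3>0$.

Put $(x_0,x_1,x_2,x_3)=(1,x,y,sx)$. The function field $F=\mathbb F_p(x,y,s)$ of $S$ carries the relation
$$1+sy^q+x^{q-1}(1+s^qy)=0.$$
Adjoin $r=s^{1/q}$ and set $u=(1+ry)/x$. If $u$ were zero, then $1+sy^q=1+s^qy=0$, and $s,y$ would both be algebraic over $\mathbb F_p$. This is impossible, as $F$ has transcendence degree $2$. So $F(r)=\mathbb F_p(r,u,y)$.

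The relation becomes
$$(ru^{q-1}+r^{q^2})\,y=-(u^{q-1}+1).$$
The coefficient of $y$ is non-zero, since otherwise $u$ and $r$ would both be algebraic. Hence $F(r)=\mathbb F_p(r,u)$ is a rational function field which is purely inseparable over $F$. The resulting rational map $\mathbb A^2\dashrightarrow S$ restricts to a universal homeomorphism between suitable dense open subsets. ∎

*Proof of Theorem 1.3.* Let $\mu:\mathcal M_{\mathbb F_p}\to\mathbb Q(\xi,\eta)$ be base change to $k$ followed by $\mathrm{Hod}$. Take $A$ and $B$ from the lemma, and consider the coefficient of $\xi^2\eta^0$ in $\mu$.

This coefficient vanishes on varieties of dimension at most $1$, because their classes are integer combinations of classes of smooth projective varieties of dimension at most $1$. It also vanishes on $\mathbb A^2$. So it is $0$ on $A$, while on $B$ it equals $p_g(S)\ne0$. Consequently
$$\mu\big((\mathbb L-1)^2([A]-[B])\big)=(\xi\eta-1)^2\,(\mu[A]-\mu[B])\ne0.$$

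By Theorem 1.2 (b), there is a rational affine variety $X$ over $\mathbb F_p$ for which $\mu(P_X)$ is not D-finite. Truncation spaces commute with extension of the ground field, so this series is $\mathrm{Hod}(P_{X_k})$. ∎

## 8. Examples

Neither example uses the hypothesis of Theorem 1.3.

**Example 2.** Let $Z$ be defined over $\mathbb F_p$. Theorem 1.1 and (6) give the closed formula
$$\sum_{N\ge1}[\mathcal S_N]\,\mathbb L^{3-\kappa N}\,T^N=\frac{(\mathbb L-1)^2}{1-T}\Big([Z]\,T+\big([Z^{[0,1]}]-[Z]\big)\,\Theta(T)\Big),$$
with the lacunary series
$$\Theta(T)=\sum_{i\ge0}\Big(T^{\lceil p^{i+2}/(p+1)\rceil}-T^{p^{i+1}}\Big).$$

After shrinking, the surfaces of Lemma 7.1 are joined by a chain $Z,Z^{[0,1]},\dots,Z^{[0,r]}$ as in section 6. The geometric genus of a smooth projective model changes at some step. Take for $Z$ the surface at which this step starts.

The number of independent regular $2$-forms on a smooth projective model of $\mathcal S_N$ then alternates between two different values, according to the cases in (6). By Lemma 2.1 (b), its generating series is not D-finite.

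**Example 3.** Let $k$ be algebraically closed, let $b=0$, and let $Z$ be an affine part of an elliptic curve whose modular invariant $\iota$ is transcendental over $\mathbb F_p$. Then $\mathcal S_N$ is stably birational to the elliptic curve with invariant $\iota^{p^{j(N)}}$. A single pair $Y'\subset Y$ thus produces infinitely many stable birational types.

## Table of symbols

| Symbol | Meaning |
|---|---|
| $\mathcal M_k$, $\mathbb L$ | localized Grothendieck ring, class of $\mathbb A^1$ |
| $\mathcal T_n(X)$ | arcs on $X$ truncated modulo $t^n$ |
| $P_X(T)$ | geometric Poincaré series |
| $\mathcal H_n(Y)$ | slice of $\mathcal T_n(Y)$ where the hidden variables vanish |
| $Y^\sharp$ | auxiliary variety of Proposition 3.1 |
| $Z^{[j,j']}$ | partial Frobenius twist |
| $\wp$, $R_m$ | Artin–Schreier operator, polynomials of Lemma 4.1 |
| $c$ | the integer $p^2+p+1$ |
| $\mathcal S_N$ | $\mathcal H_{cN}(Y)\setminus\mathcal H_{cN}(Y')$ |
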